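\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rank}{\operatorname{rank}}

\title{Short Proofs for Strategy-proof and Envy-free\\ House Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random assignment of $n\ge 3$ indivisible objects to $n$ agents with strict preferences. Shende and Purohit proved two principal theorems about mechanisms that are both strategy-proof and envy-free. No such mechanism is contention-free efficient, and the neutral ones that work by pairwise exchange are described by a single vector of rank scores.

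We give short, self-contained proofs of both theorems in full generality. The first follows from computing one probability in two ways, for all $n$ at once. The second follows from one lemma on adjacent swaps, which shows that the transfer between two agents is a difference of two one-agent terms. The same lemma yields the equivalence of strategy-proofness and envy-freeness for pairwise exchange, as well as the tight bound of Basteck and Ehlers on top-choice probabilities.
\end{abstract}

\section{Introduction}

In house allocation, each agent ranks a set of indivisible objects and must be given one of them, with no money changing hands. Lotteries make fair treatment possible, but the two standard random mechanisms each give something up. Random Serial Dictatorship is strategy-proof and can leave an agent envious. Probabilistic Serial is envy-free and can be manipulated \citep{BM01}.

\citet{SP20} asked what can be achieved when both strategy-proofness and envy-freeness are required, and gave a negative and a positive answer. On the negative side, such a mechanism cannot always give the agents their first choices even when these are all different. On the positive side, one can improve on equal division by letting each pair of agents trade probability shares. The neutral mechanisms of this kind have a simple form: each rank carries a score, and the amount of an object that passes between two agents is the difference of the scores they give it. The statements are simple, but the proofs, especially of the second, pass through many intermediate results. Our aim is to prove them directly.

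\subsection{Our Contributions}

In Section~\ref{sec:hardness} we prove the impossibility theorem (Theorem~\ref{thm:hardness}). The original proof works out assignment matrices for three agents and then reduces the general case to that one through a separate lemma. We follow one agent's probability of one object and find that it must be both equal to $1-1/n$ and at most $1/2$. No matrix is solved for and no reduction is needed.

In Section~\ref{sec:pairwise} we prove the characterization (Theorem~\ref{thm:charac}). The original proof establishes two invariance properties, runs an induction on $n$ with three claims and a separate base case, passes to a function of two ranks, and then linearizes that function. We replace this chain by Lemma~\ref{lem:additive}, which shows that transfers have the form $g(R)-g(Q)$. The lemma does not use neutrality, so it also describes the non-neutral mechanisms and shows why strategy-proofness and envy-freeness coincide in this class (Theorem~\ref{thm:equiv}). In Section~\ref{sec:bound} we use it once more to derive the sharp quantitative form of the impossibility (Theorem~\ref{thm:bound}).

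\subsection{Other Related Work}

Theorems~\ref{thm:hardness} and~\ref{thm:charac}, and the equivalence of (i) and (ii) in Theorem~\ref{thm:equiv}, are due to \citet{SP20}. Theorem~\ref{thm:hardness} strengthens the incompatibility with ex-post efficiency noted by \citet{BM01} for three agents and proved in general by \citet{N17}. It was also obtained by \citet{BE23}, who call the efficiency axiom unanimity and to whom Theorem~\ref{thm:bound} is due. They also treat mechanisms that may leave agents unassigned, which we do not. Our comparisons of proofs refer to the arXiv version of \citet{SP20}; we have not made a line-by-line comparison with its journal version or with the proofs of \citet{BE23}.

Two ideas are borrowed. First, Lemma~\ref{lem:group} isolates a step that Shende and Purohit use in their reduction, and for $n=3$ our proof of Theorem~\ref{thm:hardness} visits the same six profiles as theirs. What changes is the argument along those profiles, which now works for every $n$. Second, the notion of a localized function comes from the work of \citet{G77} on random voting, as does the observation that the effect of swapping two adjacent alternatives depends only on how the others order that pair. For assignment, localizedness corresponds to the upper and lower invariance of \citet{MS21}. We add that antisymmetry removes even this last dependence on the other agent. All of these facts are proved below.

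\section{Preliminaries}

\subsection{Model and Notation}

Let $N=\{1,\dots,n\}$ be the agents and $O$ the objects, with $|O|=n\ge3$. The set of strict preferences over $O$ is $\cR$. We list a preference from best to worst, as in $\langle a,b,\dots\rangle$, and write $\rank(R,a)$ for the position of $a$ in $R$. A \emph{top set} of $R$ consists of its $k$ best objects, for some $0\le k\le n$. For $x\in\bbR^O$ and $S\subseteq O$, let $x(S)=\sum_{a\in S}x_a$. We write $e_a$ for the unit vector of $a$ and $\one$ for the all-ones vector.

An \emph{$\{a,b\}$-swap} exchanges two consecutively ranked objects $a$ and $b$. Preferences that differ by one swap are \emph{neighbors}. Any $Q$ can be \emph{sorted} into any $R$ using only swaps of pairs on which $Q$ and $R$ disagree. Indeed, until $R$ is reached some consecutive pair is ordered contrary to $R$, and swapping it removes that disagreement and creates no other.

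A \emph{mechanism} $\varphi$ maps each profile $\bR=(R_1,\dots,R_n)\in\cR^n$ to a doubly stochastic matrix $P=\varphi(\bR)$. The entry $P_{i,a}$ is the probability that agent $i$ receives $a$, and the row $P_i=\varphi_i(\bR)$ is her \emph{allocation}.

\subsection{Properties of Mechanisms}

\paragraph{Efficiency.} A profile is \emph{contention-free} if no two agents have the same first choice. A mechanism is \emph{contention-free efficient} if at every such profile each agent receives her first choice with probability one.

\paragraph{Incentives.} A mechanism is \emph{strategy-proof} if $\varphi_i(\bR)(S)\ge\varphi_i(R_i',\bR_{-i})(S)$ for all $\bR$, $i$, $R_i'$ and all top sets $S$ of $R_i$.

\paragraph{Fairness.} A mechanism is \emph{envy-free} if $\varphi_i(\bR)(S)\ge\varphi_j(\bR)(S)$ for all $\bR$, $i$, $j$ and all top sets $S$ of $R_i$.

\paragraph{Neutrality.} A mechanism is \emph{neutral} if $\varphi_i(\pi\bR)_{\pi(a)}=\varphi_i(\bR)_a$ for all $\bR$, $i$, $a$ and all permutations $\pi$ of $O$. Here $\pi\bR$ is $\bR$ with the objects renamed by $\pi$.

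\section{An Impossibility Result}
\label{sec:hardness}

We begin by noting that a group of agents with a common top set cannot change how much of it they receive.

\begin{lemma}\label{lem:group}
Let $\varphi$ be strategy-proof and envy-free. Fix $K\subseteq N$, $S\subseteq O$ and the reports of the agents outside $K$. Then $P_i(S)$ takes one and the same value for all $i\in K$ and all profiles in which $S$ is a top set for every member of $K$.
\end{lemma}

\begin{proof}
At each such profile, envy-freeness in both directions gives the members of $K$ a common value. If one member changes her report and keeps $S$ as a top set, strategy-proofness in both directions preserves her value, and hence the common one. Now change the reports one at a time.
\end{proof}

\begin{theorem}\label{thm:hardness}
For every $n\ge3$, strategy-proofness, envy-freeness and contention-free efficiency are incompatible.
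\end{theorem}

\begin{proof}
Suppose that $\varphi$ has all three properties. Name the objects $a,b,c_3,\dots,c_n$, and consider the two profiles below, in which agent 1 makes the same report. The unlisted positions may be filled arbitrarily.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & Agent 1 & Agent 2 & Agents $j\ge3$\\
\midrule
Profile A & $\langle a,b,\dots\rangle$ & $\langle a,\dots,b\rangle$ & $\langle a,\dots,b\rangle$\\
Profile B & $\langle a,b,\dots\rangle$ & $\langle a,\dots,b\rangle$ & $\langle c_j,\dots,b\rangle$\\
\bottomrule
\end{tabular}
\end{center}
Agent 1 receives whatever part of $b$ the others do not. So Lemma~\ref{lem:group}, with $K=N\setminus\{1\}$ and $S=O\setminus\{b\}$, gives:
\begin{equation}\label{eq:star}
\text{while all others rank $b$ last, $P_{1,b}$ depends only on the report of agent 1.}
\end{equation}
In particular, $P_{1,b}$ is the same at A and B.

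\begin{description}
\item[Profile A:] If agent 1 reports $\langle b,a,\dots\rangle$ at B, the profile becomes contention-free and she receives $b$ surely. By \eqref{eq:star}, this report also gets her $b$ surely at A. Strategy-proofness then forces $P_1(\{a,b\})=1$ at A. Everyone ranks $a$ first there, so $P_{1,a}=1/n$ by envy-freeness. Hence $P_{1,b}=1-1/n$.

\item[Profile B:] If agent 2 reports $\langle b,a,\dots\rangle$ at B, the profile becomes contention-free, and agents 1 and 2 each receive an object of $\{a,b\}$ surely. By Lemma~\ref{lem:group} with $K=\{1,2\}$ and $S=\{a,b\}$, this stays true if she reports $\langle a,b,\dots\rangle$. The two agents then use up both objects, so by envy-freeness each receives half of $a$. By Lemma~\ref{lem:group} with $K=\{1,2\}$ and $S=\{a\}$, we have $P_{1,a}=1/2$ at B as well. Hence $P_{1,b}\le1/2$.
\end{description}
Thus $1-1/n\le 1/2$, which is false for $n\ge3$.
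\end{proof}

\section{Pairwise Exchange Mechanisms}
\label{sec:pairwise}

We turn to the positive results. We first isolate the one structural fact about transfers that we need, and then read off its consequences.

\subsection{Additive Representation of Transfers}

\begin{definition}
A mechanism is a \emph{pairwise exchange mechanism}, written $\varphi^f$, if there is a \emph{transfer function} $f:\cR\times\cR\to\bbR^O$ such that, at every profile and for every agent $i$,
\begin{equation}\label{eq:pe}
P_i=\frac1n\one+\sum_{j\ne i}f(R_i,R_j).
\end{equation}
\end{definition}

Shende and Purohit write $f(R,Q,a)$ for our $f(R,Q)_a$. They also require it to lie in $[-1/n,1/n]$, which we do not need to assume.

Summing \eqref{eq:pe} over the agents at the profile $(R,Q,\dots,Q)$ gives
\[
f(R,Q)+f(Q,R)+(n-2)f(Q,Q)=0.
\]
The case $R=Q$ shows that $f(Q,Q)=0$. Therefore every transfer function is \emph{antisymmetric}: $f(R,Q)=-f(Q,R)$.

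\begin{definition}
A function $f:\cR\times\cR\to\bbR^O$ is \emph{localized} if, whenever $S$ is a top set of both $R$ and $R'$, we have $f(R,Q)(S)=f(R',Q)(S)$ and $f(Q,R)(S)=f(Q,R')(S)$ for all $Q$.
\end{definition}

An $\{a,b\}$-swap preserves every top set except the one that separates $a$ from $b$. The pair $\{a,b\}$, and each single object outside it, is a difference of two nested top sets that are preserved. So for localized $f$,
\begin{equation}\label{eq:swap}
\text{an $\{a,b\}$-swap in either argument changes $f$ by a multiple of $e_a-e_b$.}
\end{equation}

\begin{lemma}\label{lem:additive}
Let $f:\cR\times\cR\to\bbR^O$ be localized, and suppose that $f(R,R')=-f(R',R)$ whenever $R$ and $R'$ are equal or are neighbors. Then for all $R,R'\in\cR$,
\[
f(R,R')=g(R)-g(R'),\qquad\text{where}\quad g(R)=\frac1{n!}\sum_{Q\in\cR}f(R,Q).
\]
\end{lemma}

\begin{proof}
We show that $D(Q)=f(R,Q)-f(R',Q)$ does not depend on $Q$. This suffices, since $D(R')=f(R,R')$ and the average of $D$ is $g(R)-g(R')$. By summing along a sequence of swaps from $R$ to $R'$, we may assume that they differ by a single $\{a,b\}$-swap.

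By \eqref{eq:swap}, $D(Q)$ is always a multiple of $e_a-e_b$. Again by \eqref{eq:swap}, a $\{c,d\}$-swap in $Q$ changes $D(Q)$ by a multiple of $e_c-e_d$. If $\{c,d\}\ne\{a,b\}$, these two vectors are linearly independent, so the change is zero. Now $Q$ orders $a$ and $b$ as one of $R,R'$ does, and can be sorted into that preference without an $\{a,b\}$-swap. Hence $D(Q)$ equals $D(R)$ or $D(R')$. Finally,
\[
D(R)=-f(R',R)=f(R,R')=D(R').\qedhere
\]
\end{proof}

\subsection{Fairness and Incentives}

Each of strategy-proofness and envy-freeness makes the transfer function localized. Once it is additive, the two axioms become the same inequality.

\begin{theorem}\label{thm:equiv}
For a pairwise exchange mechanism $\varphi^f$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\varphi^f$ is strategy-proof.
\item[(ii)] $\varphi^f$ is envy-free.
\item[(iii)] There is a function $g:\cR\to\bbR^O$ such that, for all $R$ and $R'$, we have $f(R,R')=g(R)-g(R')$ and $g(R)(S)\ge g(R')(S)$ for every top set $S$ of $R$.
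\end{enumerate}
When they hold, $g$ can be taken to be the average defined in Lemma~\ref{lem:additive}.
\end{theorem}

\begin{proof}
Fix $R$, $R'$ and a top set $S$ of $R$, and let $D(Q)=f(R,Q)-f(R',Q)$. We show that each of (i) and (ii) implies
\begin{enumerate}
\item[(a)] $f(R,R')(S)\ge0$, and
\item[(b)] $D(Q)(S)=0$ for all $Q$, if $S$ is also a top set of $R'$.
\end{enumerate}
By (b) and antisymmetry, $f$ is then localized, so Lemma~\ref{lem:additive} and (a) give (iii).

Assume (i). When all other agents report $Q$, an agent who reports $R$ rather than $R'$ adds $(n-1)D(Q)$ to her allocation. So $D(Q)(S)\ge0$. Taking $Q=R'$ gives (a), and exchanging the roles of $R$ and $R'$ gives (b).

Assume (ii). At the profile $(R,R',Q,\dots,Q)$,
\[
P_1-P_2=2f(R,R')+(n-2)D(Q).
\]
For $Q=R'$ the right side is $nf(R,R')$, which gives (a). If $S$ is also a top set of $R'$, the left side vanishes on $S$ for every $Q$. The case $Q=R'$ shows that $f(R,R')(S)=0$, and (b) follows because $n\ge3$.

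Conversely, assume (iii). By \eqref{eq:pe},
\[
P_i=\frac1n\one+(n-1)g(R_i)-\sum_{j\ne i}g(R_j).
\]
Reporting $R_i$ rather than $R_i'$ adds $(n-1)\bigl(g(R_i)-g(R_i')\bigr)$ to this allocation, and $P_i-P_j=n\bigl(g(R_i)-g(R_j)\bigr)$. Both vectors have a nonnegative sum on every top set of $R_i$, which proves (i) and (ii).
\end{proof}

\subsection{Characterizing the Neutral Mechanisms}

Neutrality now has only one job, which is to make $g$ a function of ranks.

\begin{theorem}\label{thm:charac}
A pairwise exchange mechanism $\varphi^f$ is strategy-proof, envy-free and neutral if and only if there is a vector $v$ with
\[
\frac1{n(n-1)}\ge v[1]\ge v[2]\ge\dots\ge v[n]=0
\]
such that, for all $R,Q\in\cR$ and $a\in O$,
\begin{equation}\label{eq:linear}
f(R,Q)_a=v[\rank(R,a)]-v[\rank(Q,a)].
\end{equation}
Moreover, every such vector defines a mechanism through \eqref{eq:pe} and \eqref{eq:linear}.
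\end{theorem}

\begin{proof}
Suppose that $\varphi^f$ has the three properties, and let $g$ be the average in Theorem~\ref{thm:equiv}. Neutrality at the profile $(R,Q,\dots,Q)$ gives $f(\pi R,\pi Q)_{\pi(a)}=f(R,Q)_a$. Averaging over $Q$ gives $g(\pi R)_{\pi(a)}=g(R)_a$. Any two preferences are related by some $\pi$, so $g(R)_a=u[\rank(R,a)]$ for a single vector $u$. Then $v[k]=u[k]-u[n]$ satisfies \eqref{eq:linear} and $v[n]=0$.

Let $S$ consist of the $k<n$ best objects of $R$, and let $R'$ swap positions $k$ and $k+1$. The inequality in (iii) then reads $v[k]\ge v[k+1]$. An agent who ranks an object last while all others rank it first receives it with probability $1/n-(n-1)v[1]$. This is nonnegative, so $v[1]\le 1/(n(n-1))$.

Conversely, let $v$ be as stated and put $g(R)_a=v[\rank(R,a)]$. The entries in \eqref{eq:pe} are nonnegative, because each transfer is at least $-1/(n(n-1))$. The rows sum to one because $g(R)(O)$ does not depend on $R$, and the columns sum to one by antisymmetry. So we have a mechanism, and it is neutral because it uses only ranks. A top set of $R$ of size $k$ collects the $k$ largest entries of $v$. Thus (iii) holds, and Theorem~\ref{thm:equiv} gives strategy-proofness and envy-freeness.
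\end{proof}

\subsection{Efficiency of Pairwise Exchange}
\label{sec:bound}

With $v=(1/(n(n-1)),0,\dots,0)$, every agent receives her first choice with probability $2/n$ at every contention-free profile. \citet{BE23} showed that no strategy-proof and envy-free mechanism, pairwise or not, can guarantee more. The proofs above do not depend on this fact, but Lemma~\ref{lem:additive} gives it quickly, and with it a second proof of Theorem~\ref{thm:hardness}.

\begin{theorem}\label{thm:bound}
Let $\varphi$ be strategy-proof and envy-free. If at every contention-free profile each agent receives her first choice with probability at least $q$, then $q\le2/n$.
\end{theorem}

\begin{proof}
The hypotheses are preserved by renaming the objects and by averaging mechanisms. After averaging over all renamings, we may assume that $\varphi$ is neutral. Define
\[
h(R,Q)=\varphi_1(R,Q,\dots,Q)-\frac1n\one .
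\]
This function is localized. For the first argument this is strategy-proofness. For the second it is Lemma~\ref{lem:group} with $K=N\setminus\{1\}$, since $P_1(S)=|S|-\sum_{j\ne1}P_j(S)$.

Envy-freeness gives $h(R,R)=0$. If $R$ and $R'$ differ by an $\{a,b\}$-swap, then $h(R,R')$ is therefore a multiple of $e_a-e_b$, by \eqref{eq:swap}. Interchanging the names $a$ and $b$ negates this vector and exchanges $R$ with $R'$, so neutrality gives $h(R',R)=-h(R,R')$. Lemma~\ref{lem:additive} now applies, and shows that $h$ is antisymmetric on all pairs.

Let $R$ rank $a$ first and let $Q$ rank $a$ last. Probabilities are nonnegative, so $h(R,Q)_a=-h(Q,R)_a\le1/n$. That is, $P_{1,a}\le2/n$ at $(R,Q,\dots,Q)$. By Lemma~\ref{lem:group} with $K=N\setminus\{1\}$ and $S=O\setminus\{a\}$, this probability is unchanged if the other agents keep $a$ last and choose distinct first choices. The resulting profile is contention-free, so $q\le2/n$.
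\end{proof}

\section{Conclusion}

Both principal theorems of Shende and Purohit rest on the invariance of the probability of a top set. Applied to groups of agents, it gives the impossibility directly for every $n$. Applied to the two arguments of a transfer function, it makes transfers additive, and the equivalence and the characterization follow. The proof of Theorem~\ref{thm:bound} shows that additivity extends beyond pairwise exchange: under any neutral, strategy-proof and envy-free mechanism, it governs the allocation of one agent who faces $n-1$ identical agents. It would be interesting to know how much of this structure survives at general profiles.

\end{document}
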